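\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[parfill]{parskip}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\ms}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

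\title{Sharp distribution laws for modular symbols in $\h^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantinescu showed that the modular symbols of a cuspidal one-form on a cofinite Kleinian group, with denominators up to $X$, are normally distributed with error $O((\log X)^{-1/2+\epsilon})$. We show that the error, multiplied by $\sqrt{\log X}$, converges to an explicit constant, which may vanish. This persists in annuli of width $(\log X)^2$. We count asymptotically the symbols of any prescribed size in the interior of their range. We also remove the hypothesis of cuspidality: every other cohomology class obeys a normal law, with error of exact order $1/\log\log X$. For Bianchi groups, we obtain the error $O((\log X)^{-1/2})$ from only $(\log X)^{1+\epsilon}$ denominators.
\end{abstract}

\maketitle

\section{Introduction}

Modular symbols encode central values of twisted $L$-functions. As part of a heuristic for ranks of elliptic curves, Mazur and Rubin \cite{MR} conjectured that they are normally distributed. Petridis--Risager \cite{PR} proved this on average over denominators up to $X$, and transfer operators give the error term $O((\log X)^{-1/2})$ in $\h^2$, see \cite{BD}, \cite{LS}, \cite{BDL}. Recently Kim--Lee \cite{KL} proved the normal law, without a rate, for a single denominator. In $\h^3$ the normal law is due to Constantinescu \cite{C}, and equidistribution in residue classes to Constantinescu--Nordentoft \cite{CN}. Kim--Lee--Lim \cite{KLL} obtained the rate $(\log X)^{-1/2}$ for costs of continued fractions over the five Euclidean imaginary quadratic fields.

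We first recall the result of \cite{C}. Let $\Gamma\le\mathrm{PSL}_2(\C)$ be a cofinite group with cusps, and let $V$ be the volume of $M=\Gamma\backslash\h^3$. Fix cusps $\fa,\fb$ with scaling matrices $\sigma_\fa,\sigma_\fb$, let $\Lambda_\fa$ be the translation lattice at $\fa$, and put
\[
R_{\fa\fb}(X)=\Big\{r=\frac ac \bmod \Lambda_\fa\ :\ \begin{pmatrix}a&b\\c&d\end{pmatrix}\in\sigma_\fa^{-1}\Gamma\sigma_\fb,\ 0<|c|\le X\Big\}.
\]
For a real cuspidal harmonic one-form $\alpha\neq0$ on $M$, write
\[
\ms r_\alpha=\int_\fb^{\sigma_\fa r}\alpha,\qquad \mu=\int_\fb^\fa\alpha,\qquad C_\alpha=\frac{2\|\alpha\|_2^2}{V},\qquad S=\sqrt{C_\alpha\log X}.
\]
Let $\cN$ be the standard normal distribution function.

\begin{theorem}[Constantinescu \cite{C}]\label{old}
The proportion of $r\in R_{\fa\fb}(X)$ with $\ms r_\alpha\le x$ is $\cN(x/S)+O_\epsilon((\log X)^{-1/2+\epsilon})$.
\end{theorem}

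In \cite{C} the constant $C_\alpha$ is printed with $4$ in place of $2$. The eigenvalue computation given there leads to $2$, as does Lemma \ref{leading} below.

Theorem \ref{old} leaves the true error undetermined, gives no asymptotics for large symbols, and excludes non-cuspidal classes. We treat these three points in turn. The periods $\int_P^{\gamma P}\alpha$, $\gamma\in\Gamma$, form a subgroup of $\R$. We write it as $\Omega\Z$ with $\Omega>0$ if it is discrete, and put $\Omega=0$ if it is dense.

\begin{theorem}\label{exact}
Let $(\log X)^2\le h\le X$, and let $\cF(x)$ be the proportion of $r\in R_{\fa\fb}(X)\setminus R_{\fa\fb}(X-h)$ with $\ms r_\alpha\le x$. The following hold uniformly in $h$ as $X\to\infty$.
\begin{itemize}
\item[(a)] {\it (Exact error)} We have
\[
S\,\sup_x|\cF(x)-\cN(x/S)|\longrightarrow\frac{|\mu|+\Omega/2}{\sqrt{2\pi}}.
\]
\item[(b)] {\it (Discrete periods)} If $\Omega>0$, then uniformly for $x\in\Omega\Z$,
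\[
\cF(x)=\cN\Big(\frac{x+\Omega/2-\mu}{S}\Big)+O(S^{-2}).
\]
\item[(c)] {\it (Algebraic periods)} Let $h=X$. Suppose that the $\Q$-span of the periods is a real multiple of a real number field of degree $n\ge2$. Then there are polynomials $Q_k$ such that, uniformly in $y$,
\[
\cF(\mu+Sy)=\cN(y)+\cN'(y)\sum_{k=2}^{n-1}\frac{Q_k(y)}{S^k}+O(S^{-n}).
\]
The error is optimal, since $\cF$ has a jump of size $\asymp S^{-n}$ at $0$.
\end{itemize}
\end{theorem}

\begin{remark}
The exponent $1/2$ is expected in \cite{C} to be optimal. By (a), the error has order $(\log X)^{-1/2}$ exactly when $\mu\ne0$ or the periods are discrete. For a Hecke eigenform of multiplicity one and $\fa=\fb$, this means that the eigenvalues are rational. Otherwise the error is $O(1/\log X)$, see Section \ref{fields}.
\end{remark}

Next, let $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_n)$ be linearly independent real cuspidal forms. Let $\cG\subset\R^n$ be the closure of their group of periods. We normalise its Haar measure $dy$ so that large balls have asymptotically their Lebesgue measure.

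\begin{theorem}\label{range}
There are real analytic functions $s_0\ge2$ and $C>0$ on $\R^n$ with the following properties.
\begin{itemize}
\item[(a)] {\it (The range)} The map $\nabla s_0$ is a diffeomorphism onto a bounded open convex set. The closure of this set contains every limit point of $\ms r_{\boldsymbol\alpha}/(2\log|c|)$ as $|c|\to\infty$.
\item[(b)] {\it (Local law)} Let $B\subset\cG$ be a bounded Borel set with positive measure and null boundary. Uniformly for $x=2\nabla s_0(u)\log X\in\cG$, with $u$ in any fixed compact set,
\[
\#\{r\in R_{\fa\fb}(X):\ms r_{\boldsymbol\alpha}\in x+B\}\sim C(u)\,\frac{X^{2s_0(u)}e^{-u\cdot x}}{(\log X)^{n/2}}\int_Be^{-u\cdot y}\,dy .
\]
\item[(c)] {\it (Tails)} If $n=1$ and $u$ stays in a compact subset of $(0,\infty)$, then (b) also holds for $B=\cG\cap[0,\infty)$.
\end{itemize}
\end{theorem}

Now let $\omega:\Gamma\to\R$ be any homomorphism. For a cusp $\fc$, let $\omega_\fc:\C\to\R$ be the $\R$-linear form with $\omega_\fc(\lambda)=\omega\big(\sigma_\fc\big(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\big)\sigma_\fc^{-1}\big)$ for $\lambda\in\Lambda_\fc$. Let $|\omega_\fc|$ be its norm and $|\cP_\fc|$ the covolume of $\Lambda_\fc$. For $g=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in\sigma_\fa^{-1}\Gamma\sigma_\fb$ and $r=a/c$, we define
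\begin{equation}\label{symbol}
\ms r_\omega=\ms g_\omega=\omega(\sigma_\fa g\sigma_\fb^{-1})-\omega_\fa(a/c)-\omega_\fb(d/c).
\end{equation}
This is the analogue of Burrin's Dedekind symbol \cite{Bu}. It is the usual modular symbol when all the $\omega_\fc$ vanish.

\begin{theorem}\label{eis}
Suppose that $D_\omega=V^{-1}\sum_\fc|\cP_\fc||\omega_\fc|^2$ is non-zero, where $\fc$ runs over inequivalent cusps. Put
\[
S_\omega^2=D_\omega\log X\cdot\log(\log X\log\log X),
\]
and let $\cF(x)$ be the proportion of $r\in R_{\fa\fb}(X)$ with $\ms r_\omega\le x$. Then, for large $X$,
\[
\sup_x|\cF(x)-\cN(x/S_\omega)|\asymp\frac1{\log\log X}.
\]
The lower bound holds uniformly over all other choices of centring and scaling.
\end{theorem}

\begin{remark}
The closest earlier result is due to Bordignon--Minelli \cite{BM}. They treat elliptic Dedekind sums, which are the symbols of Sczech's homomorphism, over $\Q(\sqrt{-2})$, $\Q(\sqrt{-7})$ and $\Q(\sqrt{-11})$. Their variance constant is not explicit and their error is $O((\log\log X)^{-1+\epsilon})$.
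\end{remark}

For imaginary quadratic fields, the $\asymp X^2$ denominators in Theorem \ref{old} can be replaced by $(\log X)^{1+\epsilon}$ of them.

\begin{theorem}\label{few}
Let $K$ be any imaginary quadratic field, $\mathfrak n\subset\OK$ any non-zero ideal, and $\alpha\ne0$ a real cuspidal form for $\Gamma_0(\mathfrak n)$. Take $\fa=\fb=\infty$. Let $0\ne q\in\mathfrak n$ and $X=Z|q|$, where $Z\ge2$ and $Z\ge(\log X)^{1/2+\epsilon}$. Among the fractions
\[
r=\frac a{kq}\bmod\OK,\qquad k\in\OK,\quad 0<|k|\le Z,\quad a\in(\OK/kq\OK)^\times,
\]
the proportion with $\ms r_\alpha\le x$ is $\cN(x/S)+O_{\alpha,\epsilon}((\log X)^{-1/2})$, uniformly in $q$ and $x$.
\end{theorem}

\begin{remark}
One would most like to have Theorem \ref{few} with $Z=1$, that is, the optimal error at every single denominator. We have not proved this. Theorem \ref{range} also does not cover the boundary of the range.
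\end{remark}

As in \cite{C}, we study the first eigenvalue of a twisted Laplacian, following Phillips--Sarnak \cite{PS}. Our use of Poincar\'e series follows Goldfeld--Sarnak \cite{GS}. Theorem \ref{range} is modelled on results of Lalley \cite{La} and Babillot--Ledrappier \cite{BL} for closed orbits in compact spaces, and we use their Fourier method. The order of the eigenvalue behind Theorem \ref{eis} was found by Epstein \cite{Ep}; see Franchi \cite{Fr} for the geodesic flow. The analogue of Theorem \ref{exact} for independent variables goes back to Esseen, see \cite[Ch.~XVI]{Fe} and \cite{DF}.

Section 2 sets up the notation, and Section 3 expresses the generating series through a resolvent. In Section 4 we study its first pole, allowing non-unitary and non-cuspidal twists. Section 5 evaluates the characteristic function. Theorems \ref{exact}, \ref{range} and \ref{eis} are proved in Section 6, and Theorem \ref{few} in Section 7.

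\section{The geometry of $\Gamma\backslash\h^3$}

\subsection{Notation}
Our reference is \cite{EGM}. We write points of $\h^3$ as $P=(z,y)$, so that $dv=y^{-3}dz\,dy$ with $dz$ the Lebesgue measure on $\C$. The pointwise inner product $[\cdot,\cdot]$ of one-forms is extended complex \emph{bilinearly}. The essential spectrum of $-\Delta$ on $L^2(M)$ is $[1,\infty)$.

For a cusp $\fc$, the unipotent subgroup $\Gamma_\fc'$ has index at most $6$ in the stabiliser $\Gamma_\fc$. Let $\cP_\fc$ be a period parallelogram of $\Lambda_\fc$, and put $|\cP|=\sqrt{|\cP_\fa||\cP_\fb|}$. As usual, scaling matrices of equivalent cusps are taken in the same coset $\Gamma\sigma_\fc$.

Let $T_{\fa\fb}$ be the set of double cosets with $c\ne0$ in $\sigma_\fa^{-1}\Gamma\sigma_\fb$, modulo $\Lambda_\fa$ on the left and $\Lambda_\fb$ on the right. The map $g\mapsto r=a/c$ on $T_{\fa\fb}$ is $[\Gamma_\fb:\Gamma_\fb']$-to-one \cite[Lemma 2.1]{C}, so we may compute proportions in $T_{\fa\fb}$. If $c\neq0$, then
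\begin{equation}\label{action}
g\Big(-\frac dc+yw,\ y\Big)=\Big(\frac ac-\frac{\overline w}{c^2y(1+|w|^2)},\ \frac1{|c|^2y(1+|w|^2)}\Big).
\end{equation}

We call $Y>0$ \emph{admissible} if any two $\Gamma$-translates of the horoballs $\sigma_\fa\{y>Y\}$ and $\sigma_\fb\{y>Y\}$ are equal or disjoint. Then $|c|\ge1/Y$ on $T_{\fa\fb}$. Unless stated otherwise, $Y$ is fixed and so large that the horoballs $\sigma_\fc\{y>Y/2\}$ at distinct cusps are disjoint. Let $M_0$ be the compact set obtained from $M$ by removing the cusp regions $y>3Y$. We shall use the standard bound
\begin{equation}\label{trunc}
\sup_{P}\sum_{\substack{\gamma\in\Gamma_\fa'\backslash\Gamma\\ y(\sigma_\fa^{-1}\gamma P)\le2Y}}y(\sigma_\fa^{-1}\gamma P)^{s}<\infty\qquad(s>2).
\end{equation}

\subsection{Modular symbols of cohomology classes}
The expression \eqref{symbol} is constant on double cosets. If $\Gamma_\fc\ne\Gamma_\fc'$, then $\Gamma_\fc$ is generated by elements of finite order, so $\omega$ vanishes on it and $\omega_\fc=0$. Hence \eqref{symbol} depends only on $r$.

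A partition of unity gives a smooth real function $F_\omega$ on $\h^3$ such that
\[
F_\omega(\gamma P)=F_\omega(P)+\omega(\gamma),\qquad F_\omega(\sigma_\fc(z,y))=\omega_\fc(z)+\text{const}\quad(y\ge Y).
\]
Suppose that all the $\omega_\fc$ vanish. Then $\Delta F_\omega$ has compact support in $M$ and mean zero. In this case we redefine $F_\omega$ by subtracting an $L^2$ solution $f$ of $\Delta f=\Delta F_\omega$. The new $F_\omega$ is harmonic. By its Fourier expansion, $dF_\omega$ decays exponentially at each cusp $\fc$, and the mean of $F_\omega$ on every horosphere at $\fc$ equals its limit $F_\omega(\fc)$.

In this way we identify the space $H$ of real cuspidal forms with the space of homomorphisms vanishing on parabolic elements. The integer-valued ones form a lattice $H_\Z$. We fix $o\in\h^3$, normalise $F_\omega(o)=0$, and extend the notation linearly to complex classes.

\begin{lemma}\label{bound}
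We have $\ms g_\omega\ll 1+\big|\log|c|\big|$ if $\omega\in H$, and $\ms g_\omega\ll|c|^2$ in general.
\end{lemma}

\begin{proof}
Choose $g$ in its double coset with $a/c$ and $d/c$ bounded. Its entries are then $O(|c|)$, so $\dist(o,\sigma_\fa g\sigma_\fb^{-1}o)\le2\log|c|+O(1)$. Integrate $dF_\omega$ along the geodesic joining these points. Its norm at $P$ is $O(1)$ in the first case and $O(e^{\dist(o,P)})$ in general.
\end{proof}

\section{Generating series}

Let either $\zeta\in H\otimes\C$, or $\zeta=it\omega$ with $t$ real and $\omega$ as in Theorem \ref{eis}. We define
\[
L(s,\zeta)=\sum_{g\in T_{\fa\fb}}\frac{e^{\ms g_\zeta}}{|c|^{2s}},\qquad A_\zeta=-e^{F_\zeta}\Delta e^{-F_\zeta}.
\]
The series converges for large $\Re s$. We regard $A_\zeta$ as an operator on $L^2(M)$, by closure from $C_c^\infty(M)$. For imaginary $\zeta$ it is self-adjoint, since $M$ is complete, and its quadratic form is $\|df-f\,dF_\zeta\|_2^2$. For $\zeta\in H\otimes\C$ we have
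\begin{equation}\label{A}
A_\zeta f=-\Delta f+2[\zeta,df]-[\zeta,\zeta]f .
\end{equation}
The coefficients of the perturbation tend to zero in the cusps, so it is relatively compact. Hence the resolvent of $A_\zeta$ is meromorphic on $\C\setminus[1,\infty)$, with polar parts of finite rank. The transpose of $A_\zeta$ is $A_{-\zeta}$.

\subsection{Truncated Poincar\'e series}
Fix a smooth function $\eta_1$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Put $\eta(y)=\eta_1(y/Y)$ and $p_s(z,y)=\eta(y)y^se^{-\zeta_\fa(z)}$. As $\zeta_\fa$ is zero or imaginary,
\begin{equation}\label{k}
k_s:=-(\Delta+s(2-s))p_s=\big(|\zeta_\fa|^2y^2\eta-y^2\eta''-(2s-1)y\eta'\big)y^se^{-\zeta_\fa(z)}.
\end{equation}
For $p=p_s$ or $k_s$, and $f\in L^2(M)$, set
\begin{align*}
\Theta p(P)&=\sum_{\gamma\in\Gamma_\fa'\backslash\Gamma}e^{F_\zeta(\gamma P)}p(\sigma_\fa^{-1}\gamma P),\\
W_s(f)&=\frac1Y\int_{2Y}^{3Y}y^{s-2}\int_{\cP_\fb}(e^{-F_\zeta}f)(\sigma_\fb(z,y))\,e^{\zeta_\fb(z)}\,dz\,dy .
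\end{align*}
We have $\Re F_\zeta(\sigma_\fa(z,y))\ll1+|\log y|$. So by \eqref{trunc}, $\Theta p_s$ is bounded for large $\Re s$. The first term in \eqref{k} occurs only for imaginary $\zeta$, and the others are supported in $Y\le y\le2Y$. Thus $\Theta k_s$ is bounded, and holomorphic in $s$, for $\Re s>0$.

For large $\Re s$ we have $(A_\zeta-s(2-s))\Theta p_s=\Theta k_s$ as distributions. Since $C_c^\infty(M)$ is a core for the adjoint, $\Theta p_s$ lies in the domain of $A_\zeta$. Therefore $W_s(\Theta p_s)$ equals
\[
W(s,\zeta):=W_s\big((A_\zeta-s(2-s))^{-1}\Theta k_s\big),
\]
which is meromorphic for $\Re s>1$.

We now unfold $W_s(\Theta p_s)$. By admissibility, $\eta=0$ in the terms with $c=0$, and $\eta=1$ in all the others. So \eqref{action} gives, for large $\Re s$,
\begin{equation}\label{unfold}
W(s,\zeta)=\sum_{g\in T_{\fa\fb}}\frac{e^{\ms g_\zeta}}{|c|^{2s}}\,\frac1Y\int_{2Y}^{3Y}\!\!\int_\C\exp\Big(\zeta_\fb(yw)+\zeta_\fa\Big(\frac{\overline w}{c^2y(1+|w|^2)}\Big)\Big)\frac{dw\,dy}{(1+|w|^2)^s}.
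\end{equation}

\subsection{Continuation and bounds}

\begin{proposition}\label{cont}
For $\zeta\in H\otimes\C$ we have $L(s,\zeta)=\frac{s-1}\pi W(s,\zeta)$. In particular, $L$ is holomorphic in $(s,\zeta)$ where $\Re s>1$ and $s(2-s)\notin\Spec A_\zeta$. If $\zeta\in iH$, $1<\Re s\le3$ and $Y$ is any admissible number, then
\begin{equation}\label{Lbound}
L(s,\zeta)\ll\frac{|\cP|\,Y^{2\Re s-2}\,|s|^2}{\dist(s(2-s),\Spec A_\zeta)},
\end{equation}
with an absolute implied constant. The denominator is at least $2|\Im s|(\Re s-1)$.
\end{proposition}

\begin{proof}
The inner integral in \eqref{unfold} is $\pi/(s-1)$. For imaginary $\zeta$ we have $|e^{F_\zeta}|=1$. The function $\Theta k_s$ is $O(|s|Y^{\Re s})$ and is supported on a set of volume $O(|\cP_\fa|Y^{-2})$. Cauchy--Schwarz gives $W_s(f)\ll Y^{\Re s-1}|\cP_\fb|^{1/2}\|f\|_2$. Now use the self-adjointness of $A_\zeta$.
\end{proof}

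\begin{proposition}\label{cont2}
Let $\zeta=it\omega$ with $|t|$ small. For $7/4\le\Re s\le3$ we have
\[
L(s,\zeta)=\frac{s-1}{\pi}\,(1+O(t))\,\big(W(s,\zeta)+O(t)\big),
\]
where both error terms are holomorphic in $s$. Moreover $W(s,\zeta)\ll|s|/\dist(s(2-s),\Spec A_\zeta)$.
\end{proposition}

\begin{proof}
Deleting the term with $\zeta_\fa$ from \eqref{unfold} changes the sum by a holomorphic function of size $O(|t|\sum|c|^{-2\Re s-2})=O(t)$. The inner integral is then independent of $g$. With $v=|t||\omega_\fb|y$, it equals
\[
2\pi\int_0^\infty\frac{J_0(v\varrho)\,\varrho\,d\varrho}{(1+\varrho^2)^s}
=\frac\pi{s-1}\Big(1+v\int_0^\infty\frac{J_0'(v\varrho)\,d\varrho}{(1+\varrho^2)^{s-1}}\Big)=\frac\pi{s-1}(1+O(t)).
\]
The last assertion follows from $\|\Theta k_s\|_2\ll|s|$.
\end{proof}

\section{Perturbation theory of the twisted Laplacian}

\subsection{The first pole and its residue}

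\begin{lemma}\label{leading}
Let $u\in H$. The least real point of $\Spec A_u$ is an algebraically simple eigenvalue $\lambda_0(u)=s_0(u)(2-s_0(u))$, with $s_0(u)\ge2$ and a positive eigenfunction $\phi_u$. Near $(s_0(u),u)$,
\[
L(s,\zeta)=\frac{\cR(\zeta)}{s-s_0(\zeta)}+\text{holomorphic},
\]
where $s_0$ and $\cR$ are holomorphic and $\cR(u)>0$. The abscissa of convergence of $L(s,u)$ is $s_0(u)$. For small $\zeta\in H\otimes\C$,
\begin{equation}\label{taylor}
2s_0(\zeta)-4=\frac1V\int_M[\zeta,\zeta]\,dv+O(|\zeta|^4),\qquad
\cR(\zeta)=\frac{|\cP|^2}{\pi V}\Big(1+\int_\fb^\fa\zeta+O(|\zeta|^2)\Big).
\end{equation}
\end{lemma}

\begin{proof}
For all large $\kappa$, the operator $\mathcal T=(A_u+\kappa)^{-1}$ has the strictly positive kernel
\[
\sum_{\gamma\in\Gamma}e^{F_u(P)-F_u(\gamma Q)}\,\frac{e^{-\sqrt{1+\kappa}\,\dist(P,\gamma Q)}}{4\pi\sinh\dist(P,\gamma Q)} .
\]
This kernel defines a bounded operator by Schur's test, since $F_u$ is Lipschitz. From $(A_u+\kappa)1=\kappa-[u,u]\le\kappa$ we get $\mathcal T1\ge1/\kappa$. So the spectral radius of $\mathcal T$ is $1/(\lambda_0+\kappa)$ with $\lambda_0\le0$. It lies in the spectrum by positivity, and it is a pole of the resolvent because $\lambda_0<1$. If the spectral radius of an irreducible positive operator is a pole, then it is an algebraically simple eigenvalue with a strictly positive eigenvector \cite[Ch.~V, \S5]{Sch}. This proves the first assertion.

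By \cite[Ch.~VII, \S\S1--2]{Ka}, $\lambda_0(\zeta)$ and $\phi_\zeta$ extend holomorphically near $u$. By transposition, $\lambda_0$ is even and the spectral projection is $f\mapsto\phi_\zeta\int f\phi_{-\zeta}\big/\int\phi_\zeta\phi_{-\zeta}$. Since $\phi_\zeta\in L^2(M)$, the constant terms have the form
\[
\int_{\cP_\fc}(e^{-F_\zeta}\phi_\zeta)(\sigma_\fc(z,y))\,dz=b_\fc(\zeta)\,y^{2-s_0}.
\]
Thus $W_{s_0}(\phi_\zeta)=b_\fb(\zeta)$. Unfolding gives
\[
\int_M\Theta k_{s_0}\cdot\phi_{-\zeta}\,dv=-b_\fa(-\zeta)\int_0^\infty\big(y\eta''+(2s_0-1)\eta'\big)dy=(2s_0-2)\,b_\fa(-\zeta).
\]
As $\lambda_0-s(2-s)=(s-s_0)(s+s_0-2)$, Proposition \ref{cont} yields
\begin{equation}\label{res}
\cR(\zeta)=\frac{s_0(\zeta)-1}{\pi}\cdot\frac{b_\fa(-\zeta)\,b_\fb(\zeta)}{\int_M\phi_\zeta\phi_{-\zeta}\,dv}.
\end{equation}
This is positive for real $\zeta$. Landau's theorem now gives the abscissa of convergence.

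Near $\zeta=0$ we normalise $\int\phi_\zeta\,dv=V$. By \eqref{A} and the evenness of $\lambda_0$, the linear term of $\phi_\zeta$ is harmonic with mean zero. Hence $\phi_\zeta=1+O(|\zeta|^2)$ in $L^2$. Since $\zeta$ is coclosed, integrating the eigenvalue equation gives $V\lambda_0=-\int[\zeta,\zeta]\phi_\zeta\,dv$. This proves the first formula in \eqref{taylor}. Averaging the definition of $b_\fc$ over $2Y\le y\le3Y$ gives $b_\fc(\zeta)=|\cP_\fc|(1-F_\zeta(\fc))+O(|\zeta|^2)$. The second formula now follows from \eqref{res}.
\end{proof}

\subsection{Other poles on the line $\Re s=s_0(u)$}
For $u\ne0$ the operators are not self-adjoint, so we must exclude complex eigenvalues.

\begin{lemma}\label{line}
Let $u,\theta\in H$ and $s=s_0(u)+i\tau$ with $\tau$ real. If $s(2-s)\in\Spec A_{u+i\theta}$, then $\tau=0$ and $\theta\in2\pi H_\Z$.
\end{lemma}

\begin{proof}
Let $\psi$ be an eigenfunction. Put $s_0=s_0(u)$, $\Psi=e^{-F_{u+i\theta}}\psi$ and $\Phi=e^{-F_u}\phi_u$. These are eigenfunctions of $\Delta$ on $\h^3$. In each cusp, up to exponentially small terms, $\Psi$ is a multiple of $y^{2-s}$ and $\Phi$ is a positive multiple of $y^{2-s_0}$. So the $\Gamma$-invariant function $|\Psi|/\Phi$ is bounded.

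\emph{Boundary values.} We pass to the ball model and put $\mathsf P(x,\xi)=(1-|x|^2)/|x-\xi|^2$ for $\xi\in S^2$. As $\varrho\to1$, the kernels $(1-\varrho^2)^{s-2}\mathsf P(\varrho\xi',\xi)^s$ stay bounded in $L^1(d\xi)$ and concentrate at $\xi=\xi'$. Their integral tends to $c(s)=4^{s-1}\pi/(s-1)\ne0$. Hence a measure $m$ is recovered from its Poisson transform $f=\int\mathsf P(\cdot,\xi)^sdm(\xi)$ as the weak limit of
\begin{equation}\label{bdry}
c(s)^{-1}(1-\varrho^2)^{s-2}f(\varrho\xi)\,d\xi .
\end{equation}
Each spherical harmonic component of $\Psi$ is the Poisson transform of a spherical harmonic, because the radial equation has only one regular solution up to scalars. So for $f=\Psi$ the harmonic coefficients of \eqref{bdry} converge. The same holds for $\Phi$, with $s_0$ in place of $s$.

The measures \eqref{bdry} for $\Phi$ are positive and have bounded mass, and a constant multiple of them dominates those for $\Psi$. Both families therefore converge weakly, and
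\[
\Phi=\int\mathsf P^{s_0}\,d\nu,\qquad\Psi=\int\mathsf P^{s}\rho\,d\nu,
\]
with $\nu$ a positive measure and $0\ne\rho\in L^\infty(\nu)$. We have $\mathsf P(\gamma x,\gamma\xi)|\gamma'(\xi)|=\mathsf P(x,\xi)$. Uniqueness of the boundary measures then gives, for $\gamma\in\Gamma$,
\begin{equation}\label{cocycle}
d\nu(\gamma\xi)=e^{-u(\gamma)}|\gamma'(\xi)|^{s_0}d\nu(\xi),\qquad
\rho(\gamma\xi)=e^{-i\theta(\gamma)}|\gamma'(\xi)|^{i\tau}\rho(\xi)\quad\nu\text{-a.e.}
\end{equation}
The support of $\nu$ is $\Gamma$-invariant, so it is $S^2$. There is no atom at a cusp, since this would force $\Phi\gg y^{s_0}$ there.

\emph{The shape of $\rho$.} By Besicovitch's differentiation theorem, $\rho$ has a Lebesgue point $\xi_0$ for $\nu$ which is not a cusp and satisfies $\rho(\xi_0)\ne0$. The ray towards $\xi_0$ returns to $M_0$ at arbitrarily late times. So there are $\gamma_j\in\Gamma$ with
\[
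\epsilon_j=1-|\gamma_j0|^2\to0,\qquad|\gamma_j0-\xi_0|\ll\epsilon_j .
\]
We may assume that $\gamma_j^{-1}0\to\xi_1\in S^2$. Note that $|\gamma_j'(\xi)|=\epsilon_j|\xi-\gamma_j^{-1}0|^{-2}\ge\epsilon_j/4$.

Let $E\subset S^2\setminus\{\xi_1\}$ be compact. The identity
\begin{equation}\label{mob}
|\gamma x-\gamma x'|^2=|\gamma'(x)||\gamma'(x')||x-x'|^2,
\end{equation}
with $x'=0$, shows that $\gamma_jE$ lies in a ball $B_j$ about $\xi_0$ of radius $O_E(\epsilon_j)$. On $B_j$ we have $\mathsf P(\gamma_j0,\cdot)\gg1/\epsilon_j$. Hence $\nu(B_j)\ll\epsilon_j^{s_0}\Phi(\gamma_j0)\ll\epsilon_j^{s_0}e^{-u(\gamma_j)}$. By \eqref{cocycle},
\[
\int_E|\rho(\gamma_j\xi)-\rho(\xi_0)|\,d\nu\ll\frac1{\nu(B_j)}\int_{B_j}|\rho-\rho(\xi_0)|\,d\nu\longrightarrow0 .
\]
Pass to a subsequence on which $e^{i\theta(\gamma_j)}\epsilon_j^{-i\tau}$ converges. The second identity in \eqref{cocycle} shows that $\rho(\xi)$ is a non-zero constant times $|\xi-\xi_1|^{2i\tau}$, for almost all $\xi\ne\xi_1$.

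\emph{Conclusion.} Choose $\gamma\in\Gamma$ with $\gamma\xi_1\ne\xi_1$. By \eqref{cocycle} and \eqref{mob}, the function $(|\xi-\gamma^{-1}\xi_1|/|\xi-\xi_1|)^{2i\tau}$ is constant almost everywhere. It is continuous away from two points and $\nu$ has full support, so $\tau=0$. Then \eqref{cocycle} gives $e^{i\theta(\gamma)}=1$ for every $\gamma\in\Gamma$.
\end{proof}

\begin{corollary}\label{convex}
The Hessian of $s_0$ is positive definite at every $u\in H$.
\end{corollary}

\begin{proof}
Let $0\ne\theta\in H$. If $z\mapsto s_0(u+z\theta)$ were affine, then $\Re s_0(u+it\theta)=s_0(u)$ for small $t$, contradicting Lemma \ref{line}. So
\[
s_0(u+z\theta)=s_0(u)+a_1z+a_kz^k+O(z^{k+1}),
\]
with real coefficients, $k\ge2$ and $a_k\ne0$. The function
\[
v\longmapsto L(s_0(u)+\epsilon^k+ia_1\epsilon v,\ u+i\epsilon v\theta)\big/L(s_0(u)+\epsilon^k,u)
\]
is a characteristic function. As $\epsilon\downarrow0$, it tends to $f(v)=(1-a_k(iv)^k)^{-1}$ for small $v$. Hence $f$ inherits the inequalities $|f|\le1$ and $1-\Re f(v)\le4^j(1-\Re f(v/2^j))$. If $k\ge3$, letting $j\to\infty$ gives $f=1$, which is false. So $k=2$, and $|f|\le1$ gives $a_2>0$.
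\end{proof}

\subsection{Non-cuspidal classes}

\begin{lemma}\label{log}
There is $\lambda_*>0$ such that, for small $t\ne0$, the spectrum of $A_{it\omega}$ in $[0,\lambda_*]$ is one simple eigenvalue
\[
\lambda_0=D_\omega t^2\log(1/|t|)+O(t^2).
\]
It has an eigenfunction $\phi$ with $\|\phi\|_2^2=V$ and $\|\phi-1\|_{H^1(M_0)}\ll|t|^{1/2}$.
\end{lemma}

\begin{proof}
Put $Q(f)=\|df-itf\,dF_\omega\|_2^2$. Since $\big|d|f|\big|\le|df-itf\,dF_\omega|$, the spectral gap of $M$ shows that $|f|$ is within $O(Q(f)^{1/2})$ of a constant in $L^2(M)$. Let $m$ be the mean of $f$ over $M_0$. We apply the Poincar\'e inequality on $M_0$, where $dF_\omega$ is bounded, and compare the two constants. This gives
\begin{equation}\label{poinc}
\|f-m\|_{H^1(M_0)}+\big|\,|m|-\|f\|_2/\sqrt V\,\big|\ll Q(f)^{1/2}+|t|\,\|f\|_2 .
\end{equation}
So $Q(f)\gg\|f\|_2^2$ on the hyperplane $m=0$. By the min-max principle, the spectrum in some fixed interval $[0,\lambda_*]$ is at most one simple eigenvalue.

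Let $f=1$ on $M_0$ and $f=\eta_1(|t|y)$ in the cusps. There $|dF_\omega|=|\omega_\fc|y$, so
\[
Q(f)=VD_\omega t^2\log(1/|t|)+O(t^2),\qquad\|f\|_2^2=V+O(t^2).
\]
This proves that $\lambda_0$ exists and gives the upper bound. The estimate for $\phi$ follows from \eqref{poinc}, once its phase is chosen so that $m\ge0$.

For the lower bound, take a cusp with $\omega_\fc\ne0$, so that $\Gamma_\fc=\Gamma_\fc'$. Let $\phi_\fc(y)$ be the mean of $\phi$ at height $y$, and put $J=\int_{3Y}^\infty|\phi_\fc'|^2dy/y$. We have $\phi_\fc(3Y)=1+O(|t|^{1/2})$, and Cauchy--Schwarz gives $|\phi_\fc(y)-\phi_\fc(3Y)|\le y\sqrt J$. Hence
\[
|\phi_\fc(y)|^2\ge2|\phi_\fc(y)|-1\ge1-O(|t|^{1/2})-2y\sqrt J .
\]
Keeping only the zeroth Fourier mode, we see that the contribution of this cusp to $Q(\phi)$ is at least $|\cP_\fc|$ times
\[
J+t^2|\omega_\fc|^2\int_{3Y}^{1/|t|}|\phi_\fc|^2\frac{dy}y\ \ge\ t^2|\omega_\fc|^2\log\frac1{|t|}+J-2|\omega_\fc|^2|t|\sqrt J-O(t^2).
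\]
Since $J-2|\omega_\fc|^2|t|\sqrt J\ge-|\omega_\fc|^4t^2$, summing over the cusps completes the proof.
\end{proof}

\section{The characteristic function}

The next estimate is uniform in the group, as Theorem \ref{few} requires.

\begin{proposition}\label{count}
Let $1<\beta<2$, $\kappa>0$ and $\theta\in H$. Assume the following for both $\zeta=0$ and $\zeta=i\theta$: the number $\beta(2-\beta)$ is at distance at least $\kappa$ from $\Spec A_\zeta$, and the spectrum below it is empty or is one simple eigenvalue $s_0(2-s_0)$. Let $\cR(\zeta)$ be the residue of $L(s,\zeta)$ at $s_0$, or $0$ in the empty case. Let $Y$ be any admissible number, $Z=XY\gg_\beta1$ and $0<h\le X$. Then
\[
\sum_{X-h<|c|\le X}e^{i\ms g_\theta}=2\cR(i\theta)\int_{X-h}^Xx^{2s_0-1}dx+O_{\beta,\kappa}\Big(\frac{|\cP|}{Y^2}\Big(\frac hXZ^{2\beta}\log Z+Z^3\sqrt{\log Z}\Big)\Big).
\]
\end{proposition}

\begin{proof}
Suppose first that $h\le X/2$, and let $I=(2\log(X-h),2\log X]$. Let $w$ be the convolution of $1_I$ with a fixed smooth probability density rescaled to have support $[-\epsilon,\epsilon]$, where $\epsilon\le1$. For $1\le\Re s\le3$,
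\[
\widetilde w(s)=\int w(\ell)e^{s\ell}d\ell\ll X^{2\Re s}\min(|I|,|s|^{-1})(1+\epsilon|s|)^{-3}.
\]
Laplace inversion gives
\[
\sum_ge^{i\ms g_\theta}w(2\log|c|)=\frac1{2\pi i}\int_{(3)}L(s,i\theta)\widetilde w(s)\,ds .
\]
We move the contour to $\Re s=1+1/\log Z$ for $|\Im s|\ge1$ and to $\Re s=\beta$ for $|\Im s|\le1$, joining the pieces horizontally.

In the following bounds we omit a common factor $|\cP|Y^{-2}$. By \eqref{Lbound}, the two rays contribute $O(\epsilon^{-1}Z^2\log Z)$ and the three segments contribute $O(|I|Z^{2\beta}\log Z)$. The same bound gives $\cR(i\theta)X^{2s_0}\ll Z^4$. So the residue differs from the stated main term by $O(\epsilon Z^4)$.

The function $|w-1_I|$ is majorised by two weights of the same kind, attached to intervals of length $4\epsilon$. By the case $\theta=0$ of what we have just proved, removing the smoothing costs $O(\epsilon Z^4+\epsilon^{-1}Z^2\log Z)$. Now take $\epsilon=\sqrt{\log Z}/Z$.

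If $h>X/2$, we sum over dyadic ranges. The range $|c|Y\ll1$ contributes $O(|\cP|Y^{-2})$ to the main term. It contributes the same to the sum, by \eqref{Lbound} at $s=3$.
\end{proof}

Let $\varphi(\theta)$ be the mean of $e^{i\ms g_\theta}$ over $X-h<|c|\le X$. By \eqref{taylor}, the main term for $\theta=0$ is $\asymp|\cP|^2X^3h/V$. We divide by this case, and put
\begin{equation}\label{GE}
G(\zeta)=\frac{\cR(\zeta)\int_{1-h/X}^1x^{2s_0(\zeta)-1}dx}{\cR(0)\int_{1-h/X}^1x^3dx},\qquad
\cE=\frac{VY^2}{|\cP|}\Big(Z^{2\beta-4}\log Z+\frac{X\sqrt{\log Z}}{hZ}\Big).
\end{equation}
Whenever $\cE$ is small and $G(i\theta)$ is bounded, we obtain
\begin{equation}\label{phi}
\varphi(\theta)=G(i\theta)X^{2s_0(i\theta)-4}+O(\cE).
\end{equation}
To check the hypothesis of Proposition \ref{count}, we use the min-max values $e_0(\theta)\le e_1(\theta)$ of the form $\|df-if\theta\|_2^2$. By the triangle inequality,
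\begin{equation}\label{lip}
\big|\sqrt{e_j(\theta)}-\sqrt{e_j(\theta')}\big|\le\|\theta-\theta'\|_\infty .
\end{equation}

\begin{corollary}\label{cf}
Fix $\Gamma$, and let $(\log X)^2\le h\le X$. There are $\delta,c_0>0$ such that \eqref{phi} holds for small $\theta$, with $\cE\ll X^{-\delta}+\sqrt{\log X}/h$. With the same bound for $\cE$, for all $\theta\in H$,
\begin{equation}\label{minor}
\varphi(\theta)\ll\exp\big(-c_0\dist(\theta,2\pi H_\Z)^2\log X\big)+\cE .
\end{equation}
\end{corollary}

\begin{proof}
As $e_0(0)=0<e_1(0)$, the hypothesis holds uniformly in a small ball $U$ about $0$. There \eqref{minor} follows from \eqref{taylor}. Both $\varphi$ and $e_0$ are periodic under $2\pi H_\Z$. If $e_0(\theta)=0$, then $e^{-iF_\theta}f$ is constant for some non-zero $f\in L^2(M)$, so $\theta\in2\pi H_\Z$. By compactness, $e_0\gg1$ outside $U+2\pi H_\Z$. There we apply the empty case of Proposition \ref{count}, with $\beta$ close to $2$.
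\end{proof}

\begin{proposition}\label{cf2}
Let $\omega$ be as in Theorem \ref{eis}. There is $\delta>0$ such that, for small $t\neq0$, the mean of $e^{it\ms g_\omega}$ over $|c|\le X$ is
\[
\big(1+O(|t|^{1/2})\big)\exp\Big(-\big(D_\omega t^2\log(1/|t|)+O(t^2)\big)\log X\Big)+O(X^{-\delta}).
\]
\end{proposition}

\begin{proof}
Write $\lambda_0=s_0(2-s_0)$ in Lemma \ref{log}, so that $2s_0-4=-\lambda_0+O(\lambda_0^2)$. The residue of $W(s,it\omega)$ at $s_0$ is
\[
\frac{W_{s_0}(\phi)}{(2s_0-2)V}\int_M\Theta k_{s_0}\cdot\overline\phi\,dv .
\]
The first term of \eqref{k} contributes $O(t^2)$. Everything else involves $\phi$ only on $M_0$, and differs by $O(|t|^{1/2})$ from its value at $t=0$. By Proposition \ref{cont2}, the residue of $L$ is $\cR(0)+O(|t|^{1/2})$.

Fix $\beta\in[7/4,2)$ with $\beta(2-\beta)<\lambda_*$. By Proposition \ref{cont2}, $L\ll|s|$ on $\Re s=\beta$, and also for $\beta\le\Re s\le3$ when $|\Im s|\ge1$. We repeat the proof of Proposition \ref{count} with the straight contour $\Re s=\beta$. The error is $O(X^{2\beta}/\epsilon+\epsilon X^4)$, and we take $\epsilon=X^{\beta-2}$.
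\end{proof}

\section{Distribution of modular symbols}

We use Esseen's inequality \cite[\S XVI.3]{Fe}. Let $\cF$ be a distribution function. Let $\cF_1$ have a bounded integrable derivative, with $\cF_1(-\infty)=0$ and $\cF_1(\infty)=1$. If $\varphi$ and $\varphi_1$ are their Fourier--Stieltjes transforms, then
\begin{equation}\label{esseen}
\sup|\cF-\cF_1|\ll\frac{\sup|\cF_1'|}{T}+\int_{-T}^T|\varphi(t)-\varphi_1(t)|\frac{dt}{|t|}.
\end{equation}

\subsection{Proof of Theorem \ref{range}}
Identify $u\in\R^n$ with $u\cdot\boldsymbol\alpha\in H$. The Hessian of $s_0$ is positive definite by Corollary \ref{convex}. So $\nabla s_0$ is a diffeomorphism onto the interior of the convex set
\[
\{v:\sup_u(u\cdot v-s_0(u))<\infty\},
\]
see \cite[Theorem 26.5]{Ro}. This set is bounded, since Lemma \ref{bound} gives $s_0(u)\le2+O(|u|)$. The terms of the convergent series $L(s_0(u)+1,u)$ are bounded. Hence any limit point $v$ in (a) satisfies $u\cdot v\le s_0(u)+1$ for all $u$. This proves (a).

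After a linear change of variables, $\cG=\Z^m\times\R^{n-m}$ and $\widehat\cG=(\R/2\pi\Z)^m\times\R^{n-m}$. Put $N=2\log X$ and $\ell_g=2\log|c|$. To prove uniformity, it suffices to consider a sequence with $X\to\infty$ and $u\to u_0$. Define a measure on $\R\times\cG$ by
\[
\nu_X(f)=\sum_ge^{u\cdot\ms g-s_0(u)\ell_g}f(\ell_g-N,\ms g-x).
\]
Let $\mathcal S$ be the class of functions $f(v,y)=\iint\widehat f(\tau,\theta)e^{-i\tau v+i\theta\cdot y}d\tau\,d\theta$ with $\widehat f\in C_c^\infty(\R\times\widehat\cG)$. We claim that, for $f\in\mathcal S$,
\begin{equation}\label{claim}
N^{n/2}\nu_X(f)\longrightarrow\frac{\cR(u_0)}{\sqrt{(2\pi)^n\det s_0''(u_0)}}\iint f\,dv\,dy .
\end{equation}

Since $L(s_0(u)+1/j,u)\ll j$, the terms with $\ell_g\le j$ have total weight $O(j)$. So the series $\nu_X(f)$ converges absolutely, and
\[
\nu_X(f)=\lim_{\epsilon\downarrow0}\iint\widehat f(\tau,\theta)\,e^{i\tau N-i\theta\cdot x}L(s_0(u)+\epsilon+i\tau,\zeta)\,d\tau\,d\theta,\qquad\zeta=u+i\theta .
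\]
Let $\chi(\theta)$ be a smooth cutoff equal to $1$ near $0$. We take its support so small that $s_0(\zeta)$ and $\cR(\zeta)$ are defined on it, and $\Re s_0(\zeta)\le s_0(u)-c_0|\theta|^2$.

By Lemmas \ref{leading} and \ref{line}, the function $L(s,\zeta)-\chi(\theta)\cR(\zeta)/(s-s_0(\zeta))$ is holomorphic in $s$ and bounded on a neighbourhood of the region of integration. This is uniform for $0\le\epsilon\le1$ and $u$ near $u_0$. Repeated integration by parts in $\tau$ shows that it contributes $O(N^{-n})$.

In the polar term we write $(s-s_0(\zeta))^{-1}=\int_0^\infty e^{(s_0(\zeta)-s)\ell}d\ell$. With $f_1(v,\theta)=\int\widehat f(\tau,\theta)e^{-i\tau v}d\tau$, its contribution is
\[
\int\chi(\theta)\cR(\zeta)\int_{-N}^\infty e^{(s_0(\zeta)-s_0(u))(N+v)-i\theta\cdot x}f_1(v,\theta)\,dv\,d\theta .
\]
The range $|v|>N/2$ is negligible, as $f_1$ decays rapidly in $v$. In the remaining range put $\theta=\vartheta/\sqrt N$. The exponential is bounded by $e^{-c_0|\vartheta|^2/2}$. Since $x=N\nabla s_0(u)$, it tends to $\exp(-\frac12\vartheta\cdot s_0''(u_0)\vartheta)$. Also $f_1(v,0)=(2\pi)^{-n}\int f(v,y)\,dy$. Dominated convergence proves \eqref{claim}.

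Let $f_0$ be the convolution of $e^{-c_1(|v|+|y|)}$ with a non-zero, non-negative member of $\mathcal S$. Then $f_0\gg e^{-c_1(|v|+|y|)}$, and the product of $f_0$ with any character lies in $\mathcal S$. By \eqref{claim} and L\'evy's continuity theorem, the finite measures $N^{n/2}f_0\nu_X$ converge weakly to the corresponding multiple of $f_0\,dv\,dy$.

Finally, let $f^u(v,y)=e^{s_0(u)v-u\cdot y}1_{v\le0}1_B(y)$. In both (b) and (c), for $c_1$ small, $f^u/f_0$ converges uniformly to $f^{u_0}/f_0$. This limit is bounded and almost everywhere continuous. So $N^{n/2}\nu_X(f^u)$ tends to the right side of \eqref{claim} with $f=f^{u_0}$. The number of $g$ with $|c|\le X$ and $\ms g\in x+B$ is $X^{2s_0(u)}e^{-u\cdot x}\nu_X(f^u)$. This proves (b) and (c), with
\[
C(u)=\frac{\cR(u)}{[\Gamma_\fb:\Gamma_\fb']\,s_0(u)\sqrt{(4\pi)^n\det s_0''(u)}}.
\]
\qed

\subsection{Proof of Theorem \ref{exact}}
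Write $\varphi(t)$ for $\varphi(t\alpha)$. By \eqref{taylor}, for $|t|\le t_0$ with $t_0$ small, the main term in \eqref{phi} is
\begin{equation}\label{central}
\varphi_*(t)=\exp\big(i\mu t-\tfrac12S^2t^2+O(t^2+S^2t^4)\big),
\end{equation}
uniformly in $h$. Therefore
\begin{equation}\label{centralint}
\int_{|t|\le t_0}\big|\varphi_*(t)-e^{i\mu t-S^2t^2/2}\big|\frac{dt}{|t|}\ll\int_\R(|t|+S^2|t|^3)e^{-S^2t^2/4}dt\ll S^{-2}.
\end{equation}
We shall apply \eqref{esseen} with $T\le(\log X)^A$, where $A$ is a large constant. By Lemma \ref{bound}, both transforms are $1+O(|t|\log X)$. So the range $|t|\le(\log X)^{-A}$ is negligible. Elsewhere the terms $\cE$ in Corollary \ref{cf} contribute $O(\cE\log\log X)$. This is $o(S^{-2})$, and it is $O(X^{-\delta})$ for some $\delta>0$ when $h=X$. We omit these terms below.

\emph{Dense periods.} For fixed $T$, the points $t\alpha$ with $t_0\le|t|\le T$ stay away from $2\pi H_\Z$. So \eqref{minor}, \eqref{esseen} and \eqref{centralint} give
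\[
\cF(x)=\cN((x-\mu)/S)+O(1/(TS))+O_T(S^{-2}).
\]
As $T$ is arbitrary, (a) follows when $\Omega=0$.

\emph{Discrete periods.} Add to the symbol an independent variable that is uniform on $[-\Omega/2,\Omega/2]$. For $x\in\Omega\Z$, the new distribution function takes the value $\cF(x)$ at $x+\Omega/2$. Its characteristic function is $\varphi(t)\sin(\Omega t/2)/(\Omega t/2)$. The extra factor is $1+O(t^2)$, so \eqref{centralint} remains valid. By \eqref{minor}, the range $|t|\ge t_0$ contributes
\[
\ll S^{-2}+\sum_{k\ge1}\frac1{k^2}\int_\R|v|e^{-c_1S^2v^2}dv\ll S^{-2},
\]
where we have written $|t|=2\pi k/\Omega+v$. Taking $T=S$ proves (b). It follows that, for all real $x$,
\[
\cF(x)-\cN(x/S)=\frac{\cN'(x/S)}S\Big(\frac\Omega2-\Omega\Big\{\frac x\Omega\Big\}-\mu\Big)+O(S^{-2}),
\]
where $\{\cdot\}$ is the fractional part. This gives (a) when $\Omega>0$.

\emph{Algebraic periods.} For $h=X$, the function $G$ does not depend on $X$. The error term in \eqref{central} is then $g_1(it)+S^2g_2(it)$. Here $g_1$ and $g_2$ are fixed real power series, vanishing to order at least $2$ and $4$. Expanding the exponential gives, for $|v|\le t_0S$,
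\[
\varphi_*(v/S)=e^{i\mu v/S-v^2/2}\Big(1+\sum_{k=2}^{n-1}\frac{q_k(iv)}{S^k}\Big)+O\big(S^{-n}v^2e^{-v^2/8}\big),
\]
with real polynomials $q_k$ vanishing at $0$. The main term is the transform of a function $\cF_1$ of the shape stated in (c). We take $T=S^{n-1}$. It remains to show that $\int_{t_0}^T|\varphi(t)|\,dt/t\ll S^{-n}$.

Rescale $\alpha$ so that its periods have the basis $2\pi,2\pi\xi_2,\dots,2\pi\xi_n$. Then $1,\xi_2,\dots,\xi_n$ is a basis of a number field. By Perron's theorem \cite[Ch.~V]{Ca}, the distance $\|k\xi\|$ from $k(\xi_2,\dots,\xi_n)$ to $\Z^{n-1}$ is $\gg k^{-1/(n-1)}$ for $k\ge1$. If $t=k+v$ with $|v|\le1/2$, then $\dist(t\alpha,2\pi H_\Z)\gg|v|+\|k\xi\|$. By \eqref{minor}, the integral is therefore
\[
\ll S^{-n}+\frac1S\sum_{1\le k\le T+1}\frac1k\,e^{-c_1S^2\|k\xi\|^2}.
\]
For $Q\le k<2Q$, the points $k\xi$ modulo $\Z^{n-1}$ are at distance $\gg\varrho=Q^{-1/(n-1)}$ from each other and from $0$. As $S\varrho\gg1$, this range contributes
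\[
\ll S^{-1}Q^{-1}(S\varrho)^{-2(n-1)}=QS^{1-2n}.
\]
Summing over dyadic $Q\ll S^{n-1}$ gives the required bound.

Finally, the coordinates of the periods in our basis define $\boldsymbol\alpha\in H^n$ with $\cG=\Z^n$. We have $\ms r_\alpha=0$ exactly when $\ms r_{\boldsymbol\alpha}=0$. Theorem \ref{range}, with $x=0$ and $B=\{0\}$, gives the size of the jump. \qed

\subsection{Proof of Theorem \ref{eis}}
Let $\varphi$ now be the characteristic function of $\ms r_\omega/S_\omega$, and put $\epsilon=1/\log S_\omega\asymp1/\log\log X$. The definition of $S_\omega$ gives
\[
S_\omega^2=D_\omega\log X\,(2\log S_\omega+O(1)).
\]
For $|v|\le1/\epsilon$, Proposition \ref{cf2} therefore gives
\[
\varphi(v)-e^{-v^2/2}\ll\Big(\epsilon v^2\big(1+\big|\log|v|\big|\big)+|v/S_\omega|^{1/2}\Big)e^{-v^2/4}+X^{-\delta}.
\]
For $|v|\le X^{-3}$ we use instead the bound $O(|v|X^2)$ from Lemma \ref{bound}. Now \eqref{esseen}, with $T=1/\epsilon$, proves the upper bound.

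Suppose that, along a sequence of $X$, the distribution function of $\ms r_\omega/S_\omega$ is uniformly within $o(\epsilon)$ of a normal one, with mean $m$ and variance $b$. By the upper bound, $m=O(\epsilon)$ and $b=1+O(\epsilon)$. Fix $Q\ge1$. For $Q\le v\le2Q$, Proposition \ref{cf2} gives
\[
\Re\big(\varphi(v)-e^{imv-bv^2/2}\big)=\tfrac12\epsilon v^2e^{-v^2/2}\big(\log v+O(1)\big)+O_Q(\epsilon^2),
\]
where the term $O(1)$ is independent of $Q$. Choose $Q$ large, and integrate against a smooth $w\ge0$, $w\neq0$, supported in $[Q,2Q]$. The result is $\gg\epsilon$. But it is also the difference between the expectations of a fixed Schwartz function under the two laws. Integration by parts shows that this difference is $o(\epsilon)$, a contradiction. \qed

\section{Results for imaginary quadratic fields}\label{fields}

\begin{proof}[Proof of Theorem \ref{few}]
We may assume that $\epsilon\le1$ and that $X$ is large. The fractions in the theorem form the set $R_{\infty\infty}(X)$ for the subgroup $\Gamma_0(q)\le\Gamma_0(\mathfrak n)$. We apply Proposition \ref{count} to this subgroup, with $h=X$ and $\beta=3/2+\epsilon/4$.

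Its translation lattice at $\infty$ is $\OK$, and $Y=1/|q|$ is admissible. Its covolume $V_q$ satisfies
\[
V_qY^2\ll\prod_{\mathfrak p\mid q}\Big(1+\frac1{N\mathfrak p}\Big)\ll\log\log X .
\]
On every congruence subgroup of $\mathrm{PSL}_2(\OK)$, the non-zero spectrum of $-\Delta$ lies in $[3/4,\infty)$, see \cite[\S7.6]{EGM}. We have $\beta(2-\beta)<3/4$, and $\|\alpha\|_\infty$ does not change on passing to a cover. By \eqref{lip}, the hypothesis of Proposition \ref{count} therefore holds for $\theta=t\alpha$ and $|t|\le t_0$, with $t_0$ and $\kappa$ independent of $q$.

There is only one eigenvalue below $\beta(2-\beta)$, so its eigenfunction is the pull-back of $\phi_{it\alpha}$ from $\Gamma_0(\mathfrak n)$. In \eqref{res}, passing to the cover leaves the numerator unchanged and multiplies the denominator by the index. Hence $s_0$ and $G$ are those of $\Gamma_0(\mathfrak n)$. So \eqref{centralint} holds uniformly in $q$, with $\mu=0$.

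By \eqref{GE} and the hypothesis on $Z$,
\[
\cE\ll Z^{-1+\epsilon/2}\log Z\,\log\log X\ll(\log X)^{-1/2-\epsilon/8}.
\]
We apply \eqref{esseen} with $T=t_0$. For $|t|\le(\log X)^{-2}$ we use Lemma \ref{bound} for the fixed group $\Gamma_0(\mathfrak n)$. The total error is $O(S^{-1}+\cE\log\log X)=O((\log X)^{-1/2})$.
\end{proof}

We finish with the periods of eigenforms. Let $\Gamma=\Gamma_0(\mathfrak n)$, and suppose that $\alpha$ spans a joint eigenspace in $H$ of the Hecke operators and of the action of the units. These operators preserve $H_\Z\otimes\Q$. So the eigenvalues generate a real number field $E$, and after rescaling $\alpha$ its periods lie in $E$. An eigenvalue times a period is a rational combination of periods, so the periods span $E$ over $\Q$.

If $E=\Q$, the periods are discrete. Theorem \ref{exact}(b) then applies, and the error in Theorem \ref{few} is optimal, because the distribution function is constant on $[0,\Omega)$. If $E\ne\Q$, Theorem \ref{exact}(c) applies. The expansion there has error of exact order $(\log X)^{-[E:\Q]/2}$.

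\end{document}
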